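\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dima}{\dim_{\mathrm{A}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{quest}{Question}

\title[A dichotomy for the pointwise Assouad dimension]{A dichotomy for the pointwise Assouad dimension of self-similar measures with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be the natural measure on a self-similar set $K\subset\R$ whose maps have a common contraction ratio. Suppose that $K$ has positive packing measure in its similarity dimension $s$, which is the typical situation when $s<1$. We prove that $\mu$ is doubling if and only if the open set condition holds. If the open set condition fails, then the pointwise Assouad dimension of $\mu$ is infinite almost everywhere, and $\mu$ is singular to every doubling measure. Thus the pointwise and global Assouad dimensions agree almost everywhere, and their common value is either $s$ or $\infty$.
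\end{abstract}

\maketitle

\section{Introduction}

The Assouad dimension detects overlaps which are too rare to affect the Hausdorff dimension. This is made precise by a dichotomy of Fraser, Henderson, Olson and Robinson \cite{FHOR}. For a non-trivial self-similar set in the line, the two dimensions agree if the weak separation condition holds, and otherwise the Assouad dimension takes the largest possible value $1$. In this paper we prove a dichotomy of the same kind for measures, where the largest possible value is $\infty$.

The \emph{Assouad dimension} $\dima\mu$ of a measure $\mu$, introduced in \cite{KLV} as the upper regularity dimension, is the infimum of those $t>0$ for which there is a constant $C$ such that
\begin{equation}\label{eq:def}
 \frac{\mu(B(x,R))}{\mu(B(x,r))}\le C\Big(\frac Rr\Big)^t
\end{equation}
for all $x\in\supp\mu$ and $0<r<R$. Balls are always closed. Fixing $x$ and letting $C$ depend on it gives the \emph{pointwise Assouad dimension} $\dima(\mu,x)$ of Anttila \cite{An}; see also \cite{BBL}. The first quantity is finite precisely when $\mu$ is doubling, and the second precisely when $\mu$ is doubling at $x$.

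For self-similar measures, these dimensions are well understood under separation conditions. Fraser and Howroyd \cite{FH} computed $\dima\mu$ under strong separation. Anttila \cite[Theorem 6.1]{An} extended their formula to doubling measures satisfying the open set condition (OSC), proved for these measures the exact dimensionality property
\begin{equation}\label{eq:exact}
 \dima(\mu,x)=\dima\mu\quad\text{for $\mu$-almost every $x$,}
\end{equation}
and asked whether the formula survives under weaker separation. The level sets of $\dima(\mu,\cdot)$ were studied by Anttila and Suomala \cite{AS}. Yung \cite{Yu} characterized the doubling property under the OSC. With overlaps, the doubling property has been decided for the Bernoulli convolutions of the golden mean \cite{Yu} and of the other multinacci numbers \cite{WY}, all of which are weakly separated. Hare, Hare and Troscheit \cite{HHT} studied the weaker property of quasi-doubling, mainly for measures supported on an interval.

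When weak separation fails, \cite{FHOR} gives $\dima\mu\ge1$. This does not tell us whether $\dima\mu$ is finite, and the support alone cannot decide the matter, since every compact subset of the line carries a doubling measure \cite{VK}.

\subsection{Main results and the structure of the paper}
Consider a \emph{homogeneous} iterated function system (IFS)
\[
 \varphi_i(x)=\lambda x+t_i,\qquad i=1,\dots,N,
\]
on $\R$, where $N\ge2$ and $0<|\lambda|<1$. Let $K$ be its attractor and $s=\log N/\log(1/|\lambda|)$ its similarity dimension. Its \emph{natural measure} is the probability measure satisfying $\mu=N^{-1}\sum_i\mu\circ\varphi_i^{-1}$. We write $\mathcal H^s$ and $\mathcal P^s$ for the Hausdorff and packing measures.

\begin{thm}\label{thm:main}
Let $\mu$ be the natural measure of a homogeneous IFS on $\R$ with $\mathcal P^s(K)>0$. The following are equivalent.
\begin{enumerate}
\item The IFS satisfies the open set condition.
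\item The measure $\mu$ is doubling.
\item Some doubling measure on a closed subset of $\R$ is not singular to $\mu$.
\item $\dima(\mu,x)<\infty$ on a set of positive $\mu$-measure.
\end{enumerate}
Consequently \eqref{eq:exact} always holds, and the common value is $s$ if the open set condition is satisfied and $\infty$ if it is not.
\end{thm}

By the theorems of Bandt and Graf \cite{BG} and Schief \cite{Sc}, the OSC is equivalent to $\mathcal H^s(K)>0$, and hence to the Ahlfors regularity of $\mu$. Theorem \ref{thm:main} says that the much weaker property (4) already forces this regularity.

The hypothesis $\mathcal P^s(K)>0$ excludes exact overlaps, so in our setting the OSC is the same as weak separation \cite{Ze}. The hypothesis cannot simply be dropped, since the golden mean Bernoulli convolution is doubling \cite{Yu}. However, Peres, Simon and Solomyak \cite{PSS} showed that it is typical when $s<1$, and we obtain the following.

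\begin{cor}\label{cor:proj}
Let $\widetilde\mu$ be the natural measure of a planar IFS $\{z\mapsto\lambda z+z_i\}_{i=1}^N$, where $0<\lambda<1$, which satisfies the OSC and has similarity dimension $s\in(0,1)$. Then the conclusion of Theorem \ref{thm:main} holds for the orthogonal projections of $\widetilde\mu$ in all directions outside a set of Hausdorff dimension at most $s$.
\end{cor}

For a concrete family, take the maps $x/4$, $(x+1)/4$ and $(x+u)/4$. By \cite{PSS}, we have $\mathcal H^s(K)=0<\mathcal P^s(K)$ for Lebesgue almost every $u\in[3,6]$. For these $u$, the natural measure fails to be doubling at $\mu$-almost every point.

Section \ref{sec:prelim} sets up the notation, in particular the blow-up $\nu$ of $\mu$ at the left endpoint of $K$. In Section \ref{sec:point} we show that condition (4) makes $\nu$ doubling everywhere. In Section \ref{sec:near} we show that near overlaps with few other cylinders around them can be superposed to produce convolution powers, which cannot be uniformly doubling. Superposing near overlaps is an idea from \cite{BG,FHOR}, where additional cylinders do no harm. Here they are the main difficulty, as they may fill the gaps and restore the doubling property. The argument therefore only shows that two cylinders at relative distance $r$ must be surrounded by at least $cr^{-\alpha}$ cylinders of the same size.

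In Section \ref{sec:entropy} we prove that such an estimate forces the OSC. The proof is an entropy increment argument, in which we resample the letters on which several nearby words agree. It also uses Shmerkin's theorems on $L^q$ norms \cite{Sh1,Sh2}. Theorem \ref{thm:main} and Corollary \ref{cor:proj} are deduced in Section \ref{sec:proof}, and Section \ref{sec:disc} lists the cases that we leave open.

\section{Preliminaries}\label{sec:prelim}

Measures are Radon measures on $\R$ unless we say otherwise, and logarithms are natural. Weak convergence is tested against continuous functions with compact support. This topology is metrizable, so we may pass to diagonal sequences. The translates of a measure $\sigma$ are denoted by $\sigma^x(E)=\sigma(E+x)$.

\subsection{Doubling measures and weak limits}
We say that $\sigma$ is \emph{$C$-doubling at $x$} if $\sigma(B(x,2r))\le C\sigma(B(x,r))$ for all $r>0$. It is \emph{$C$-doubling} if this holds at every point of its support.

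\begin{lemma}\label{lem:limit}
Suppose that $\sigma_j\to\sigma\ne0$ weakly, $x_j\to x$, and $\sigma_j$ is $C$-doubling at $x_j$. Then $\sigma$ is $C$-doubling at $x$, and $x\in\supp\sigma$. In particular, a non-zero weak limit of $C$-doubling measures is $C$-doubling.
\end{lemma}
\begin{proof}
For $r<r'<r''$ we have
\[
 \sigma(B(x,2r))\le\liminf_j\sigma_j(B(x_j,2r'))\le C\limsup_j\sigma_j(B(x_j,r'))\le C\sigma(B(x,r'')).
\]
Letting $r''\downarrow r$ gives the first claim. If $\sigma$ vanished on a ball centred at $x$, it would therefore vanish identically. The last claim follows because each point of $\supp\sigma$ is a limit of points of $\supp\sigma_j$.
\end{proof}

\subsection{Hausdorff and packing measures of self-similar sets}
The OSC requires a non-empty open set $U$ whose images $\varphi_i(U)$ are disjoint subsets of $U$. It implies that $\mu(B(x,r))$ is comparable to $r^s$ for $x\in K$ and $0<r\le1$ \cite{Hu}, and it is equivalent to $\mathcal H^s(K)>0$ \cite{Sc}. The hypothesis on the packing measure will be used through the lower density
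\[
 \Theta(x)=\liminf_{r\to0}r^{-s}\mu(B(x,r))
\]
and the following known fact; compare \cite{PSS,Or}.

\begin{lemma}\label{lem:density}
If $\mathcal P^s(K)>0$, then $\Theta<\infty$ $\mu$-almost everywhere. If $\mathcal P^s(K)=0$, then $\Theta=\infty$ $\mu$-almost everywhere.
\end{lemma}
\begin{proof}
Since $\mu\ge N^{-1}\mu\circ\varphi_i^{-1}$, each $\varphi_i$ maps the set $\{\Theta=\infty\}$ into itself. By the ergodicity of the Bernoulli shift, this set has measure $0$ or $1$. Moreover, $\Theta$ is bounded away from zero on $K$. The density estimates for packing measure \cite[Proposition 2.2]{Fa} now show that $\mathcal P^s(K)>0$ if and only if $\mu(\{\Theta<\infty\})>0$.
\end{proof}

\subsection{The blow-up at the left endpoint}\label{subsec:blowup}
From here to the end of Section \ref{sec:entropy} we assume that
\begin{equation}\label{eq:standing}
 \lambda>0,\quad s<1,\quad\text{and there are no exact overlaps,}
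\end{equation}
where the last condition means that distinct words of the same length define distinct maps. In particular, $K$ has zero Lebesgue measure. Put $\beta=1/\lambda$. After an affine change of coordinates, the convex hull of $K$ is $[0,1]$ and the maps are
\[
 \varphi_d(x)=\lambda(x+d),\qquad d\in D,
\]
where $\#D=N$, $\min D=0$ and $\max D=\beta-1$. Let $d_*$ be the least positive element of $D$.

For a word $w=w_1\cdots w_k\in D^k$, write $|w|=k$ and $[w]=\sum_{j=1}^k w_j\beta^{k-j}\in[0,\beta^k-1]$. Then $\varphi_w=\varphi_{w_1}\circ\dots\circ\varphi_{w_k}$ is the map $x\mapsto\lambda^k(x+[w])$. Let $\Lambda$ be the set of all numbers $[w]$. A word of length $l$ with non-zero first letter has $[w]\ge d_*\beta^{l-1}$, so
\begin{equation}\label{eq:finite}
 \#(\Lambda\cap[0,\beta^k+1])=O(N^k).
\end{equation}
For $a\in\Lambda$, define
\[
 a\cdot w=\beta^{|w|}a+[w]\in\Lambda .
\]
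Leading zeros do not change $[w]$, and there are no exact overlaps. Hence, for each $k$, every element of $\Lambda$ has a unique representation $a\cdot w$ with $a\in\Lambda$ and $w\in D^k$.

The blow-up of $\mu$ at $0$ and its support are
\[
 \nu=\sum_{a\in\Lambda}\delta_a*\mu,\qquad F=\Lambda+K\subset[0,\infty).
\]
Since $\mu(\lambda E)=N^{-1}\sum_{d\in D}\mu(E-d)$ and $\Lambda=\beta\Lambda+D$, we have
\begin{equation}\label{eq:scaling}
 \nu(\beta E)=N\nu(E),\qquad \beta F=F,\qquad \nu=\mu\ \text{ on }(-\infty,d_*).
\end{equation}
The magnification of a measure $\sigma$ at a word $w$ is $S_w\sigma(E)=N^{|w|}\sigma(\varphi_w(E))$. The operators $S_w$ are weakly continuous, $S_{vw}=S_wS_v$, and
\begin{equation}\label{eq:S}
 S_w\mu=\sum_{|v|=|w|}\delta_{[v]-[w]}*\mu,\qquad S_w(\nu^a)=\nu^{a\cdot w}\quad(a\in\Lambda).
\end{equation}
Finally, we count the cylinders near $a\in\Lambda$ by
\[
 n(a)=\#(\Lambda\cap B(a,2)).
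\]
As $K\subset[0,1]$, we have
\begin{equation}\label{eq:n}
 \nu(B(a,1))\le n(a)\le\nu(B(a,3)).
\end{equation}

\subsection{Two results of Shmerkin}
The IFS is \emph{exponentially separated} if there is $c>0$ such that, for infinitely many $k$, all distinct $v,w\in D^k$ satisfy $|[v]-[w]|\ge c^k$. Let $\mathcal D_m$ be the partition of $\R$ into dyadic intervals of length $2^{-m}$.

\begin{thm}[Shmerkin]\label{thm:shmerkin}
Suppose that the IFS is exponentially separated and $s<1$.
\begin{enumerate}
\item For every $\varepsilon>0$ there is $C$ such that $\mu(B(x,r))\le Cr^{s-\varepsilon}$ for all $x\in\R$ and $0<r\le1$.
\item For every $\eta>0$ there is $\varepsilon>0$ such that the following holds for all large $m$. If $\tau$ is a probability measure on $[-2,2]$ and $\tau(I)\le2^{-\eta m}$ for all $I\in\mathcal D_m$, then
\[
 \sum_{I\in\mathcal D_m}(\tau*\mu)(I)^2\le2^{-\varepsilon m}\sum_{I\in\mathcal D_m}\mu(I)^2 .
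\]
\end{enumerate}
\end{thm}

These results come from \cite{Sh1}, and we use the formulations in \cite{Sh2}. By \cite[Theorem 3.1]{Sh2}, the $L^q$ dimension of $\mu$ is $s$ for all $q>1$, and letting $q\to\infty$ gives (1). Part (2) is \cite[Theorem 3.2]{Sh2} with $q=2$. That theorem is stated for measures on $2^{-m}\mathbb Z\cap[0,1)$, but reducing $\tau$ modulo $1$ and discretizing cost only bounded factors.

\section{From pointwise doubling to doubling}\label{sec:point}

In this section we convert information at typical points into information at all points.

\begin{prop}\label{prop:point}
Suppose that $\mathcal P^s(K)>0$ and that $\dima(\mu,x)<\infty$ on a set of positive $\mu$-measure. Then $\nu$ is doubling.
\end{prop}

The reason is that $\nu$ can be seen near typical points, at the right endpoints of gaps. The next lemma makes this precise and will be used again in Section \ref{sec:near}.

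\begin{lemma}\label{lem:edge}
Suppose that $\mathcal P^s(K)>0$, and let $\rho$ be a measure which is not singular to $\mu$. Then there are words $w_j$ and constants $c,c'>0$ such that $S_{w_j}\mu\to c\nu$ and $S_{w_j}\rho\to c'\nu$ weakly.
\end{lemma}
\begin{proof}
By the differentiation theorem for Radon measures and Lemma \ref{lem:density}, there are $y\in K$ and $f\in(0,\infty)$ such that $\Theta(y)<\infty$ and
\[
 |\rho-f\mu|(B(y,r))=o\big(\mu(B(y,r))\big)\quad\text{as }r\to0.
\]
Choose $k_j\to\infty$ with $\mu(B(y,6\lambda^{k_j}))=O(N^{-k_j})$, and words $u_j\in D^{k_j}$ with $y\in\varphi_{u_j}(K)$. On $[-5,5]$, the measures $S_{u_j}\mu$ have bounded mass and $S_{u_j}\rho-fS_{u_j}\mu\to0$ in total variation. By \eqref{eq:S}, the number of words $v\in D^{k_j}$ with $|[v]-[u_j]|\le4$ is bounded. Along a subsequence, these differences $[v]-[u_j]$ converge to a finite list $x_1,\dots,x_p$, which contains $0$ and may have repetitions. On $(-3,3)$ we then have
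\[
 S_{u_j}\mu\to\sigma,\qquad S_{u_j}\rho\to f\sigma,\qquad\text{where }\sigma=\sum_{i=1}^p\delta_{x_i}*\mu .
\]

The closed set $\supp\sigma$ has zero Lebesgue measure and contains $0$ and $1$. It therefore has a complementary interval $(e',e)\subset[0,1]$. Fix $k$ with $\lambda^k<e-e'$, and consider the finitely many pieces $x_i+\varphi_v(K)$ with $v\in D^k$. A piece containing $e$ has its left endpoint in $\supp\sigma\cap[e-\lambda^k,e]=\{e\}$. The other pieces are at positive distance from $e$. Let $c\ge1$ be the number of pairs $(i,v)$ whose piece contains $e$, and fix one such pair. Then $S_v(\sigma^{x_i})=c\mu=c\nu$ on a small open interval $U$ centred at $0$.

Choose $v_j\in D^{k_j}$ with $[v_j]-[u_j]\to x_i$. The operator $S_{v_j}$ is $S_{u_j}$ followed by the translation $\sigma'\mapsto(\sigma')^{[v_j]-[u_j]}$. Hence $S_{v_jv}\mu\to c\nu$ and $S_{v_jv}\rho\to fc\nu$ on $U$. Since $S_0\nu=\nu$, appending $l$ zeros to $v_jv$ gives the same convergence on $\beta^lU$. A diagonal sequence with $l\to\infty$ has the required properties.
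\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:point}]
There are $C$ and a compact set $E\subset K$ of positive measure such that $\mu$ is $C$-doubling at every point of $E$. Apply Lemma \ref{lem:edge} to $\rho=\mu|_E$. Since $S_{w_j}\rho\to c'\nu$, each $x\in F$ is a limit of points $x_j\in\varphi_{w_j}^{-1}(E)$. The measure $S_{w_j}\mu$ is $C$-doubling at $x_j$, so $\nu$ is $C$-doubling at $x$ by Lemma \ref{lem:limit}.
\end{proof}

\section{Near overlaps of a doubling measure}\label{sec:near}

Throughout this section we assume that $\mathcal P^s(K)>0$ and that $\nu$ is $C_0$-doubling. Our aim is to show that a tight cluster of cylinders makes up only a small proportion of the cylinders around it.

\begin{prop}\label{prop:repulsion}
There are $C\ge1$ and $\alpha\in(0,1]$ with the following properties.
\begin{enumerate}
\item[(R1)] If $a,b\in\Lambda$ and $|a-b|\le2$, then $n(b)\le Cn(a)$.
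\item[(R2)] If $a\in\Lambda$, $0<r\le1$ and $\#(\Lambda\cap B(a,r))\ge2$, then
\[
 \#(\Lambda\cap B(a,r))\le Cr^\alpha n(a).
\]
\end{enumerate}
\end{prop}

\subsection{Convolution powers}
Let $\mathcal M$ be the set of all non-zero weak limits of sequences $c_j\nu^{x_j}$ with $c_j>0$ and $x_j\in\R$. This set is closed under translations, positive multiples and non-zero weak limits. By Lemma \ref{lem:limit}, its elements are $C_0$-doubling.

\begin{lemma}\label{lem:conv}
If $\theta$ is a compactly supported probability measure and $\theta*\nu\in\mathcal M$, then $\theta$ is a point mass.
\end{lemma}
\begin{proof}
We may assume that $\min\supp\theta=0$. If $\sigma=\lim c_j\nu^{x_j}\in\mathcal M$, then $\theta*\sigma=\lim c_j(\theta*\nu)^{x_j}\in\mathcal M$. By induction, $\sigma_k=\theta^{*k}*\nu$ belongs to $\mathcal M$ for every $k$. It is supported in $[0,\infty)$ and has $0$ in its support, so $\sigma_k([0,r])\le C_0\sigma_k([0,r/2])$ for all $r>0$. The Laplace transform
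\[
 \widehat\sigma(t)=\int e^{-tx}\,d\sigma(x)=\int_0^\infty\sigma([0,r/t])e^{-r}\,dr
\]
therefore satisfies $\widehat{\sigma_k}(1)\le C_0\widehat{\sigma_k}(2)$. By \eqref{eq:scaling} we have $0<\widehat\nu(2)\le\widehat\nu(1)<\infty$, and thus $\widehat\theta(1)^k\le C_0\widehat\theta(2)^k$ for all $k$. Hence $\widehat\theta(1)\le\widehat\theta(2)$, which forces $\theta=\delta_0$.
\end{proof}

It follows that a place where $\nu$ looks like its own left end cannot hide a cluster of cylinders.

\begin{lemma}\label{lem:hidden}
Suppose that $a_j\in\Lambda$, $c_j>0$ and $\nu^{a_j}/c_j\to\nu$ weakly. Then $c_j\to1$ and $\liminf_j\dist(a_j,\Lambda\setminus\{a_j\})>0$.
\end{lemma}
\begin{proof}
The sets $F$ and $K$ coincide in $[0,d_*)$, and $K$ is a null set which accumulates at $0$. We can thus fix $g\in K$ and $0<\delta<\min\{1,d_*\}$ with $(g,g+\delta]\cap F=\emptyset$. Put
\[
 A_j=(\Lambda-a_j)\cap[-2,\delta].
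\]
If $t$ is a limit point of a sequence $t_j\in A_j$, then $t+K\subset F$ by Lemma \ref{lem:limit}. In particular $t\in F$, so $t\ge0$, and then $t+g\in F$ forces $t=0$. Hence $\diam A_j\to0$, as $0\in A_j$. For large $j$, the last part of \eqref{eq:scaling} gives
\begin{equation}\label{eq:local}
 \nu^{a_j}=\sum_{t\in A_j}\delta_t*\mu=\sum_{t\in A_j}\delta_t*\nu\quad\text{on }(-\delta/2,\delta/2).
\end{equation}
Integrating a bump function at $0$ shows that $\#A_j/c_j\to1$. It remains to prove that $A_j=\{0\}$ for all large $j$.

If this fails, pass to a subsequence with $\diam A_j>0$ and choose integers $k_j\to\infty$ such that $\lambda<\beta^{k_j}\diam A_j\le1$. Let $\theta_j$ be the uniform probability measure on $\beta^{k_j}A_j\subset[-1,1]$. We may assume that $\theta_j\to\theta$, and that the least and greatest points of $\beta^{k_j}A_j$ converge to some $t_1<t_2$. By \eqref{eq:scaling} and \eqref{eq:local},
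\[
 (\#A_j)^{-1}\nu^{\beta^{k_j}a_j}=\theta_j*\nu\quad\text{on }(-\beta^{k_j}\delta/2,\beta^{k_j}\delta/2).
\]
Thus $\theta*\nu\in\mathcal M$, and Lemma \ref{lem:conv} shows that $\theta=\delta_t$ for some $t$. By Lemma \ref{lem:limit}, both $t_1+F$ and $t_2+F$ are contained in $t+F$. Hence $h+F\subset F$ for some $h\ne0$. Then $F$ contains $0,h,2h,\dots$, and in particular $h>0$. This is impossible, because $F$ avoids the arbitrarily long intervals $\beta^k(g,g+\delta]$.
\end{proof}

\begin{lemma}\label{lem:singular}
Suppose that $a_j\in\Lambda$, $c_j>0$ and $\nu^{a_j}/c_j\to\rho$ weakly. If $c_j\to\infty$ or $\dist(a_j,\Lambda\setminus\{a_j\})\to0$, then $\rho$ is singular to $\mu$.
\end{lemma}
\begin{proof}
Otherwise Lemma \ref{lem:edge} gives words $w_i$ with $S_{w_i}\rho\to c'\nu$. For fixed $i$, we have $\nu^{a_j\cdot w_i}/c_j\to S_{w_i}\rho$ by \eqref{eq:S}. If $j(i)\to\infty$ fast enough, then the points $b_i=a_{j(i)}\cdot w_i$ satisfy $\nu^{b_i}/(c'c_{j(i)})\to\nu$. If $c_j\to\infty$, this contradicts Lemma \ref{lem:hidden}. In the other case, note that
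\[
 \dist(b_i,\Lambda\setminus\{b_i\})\le\beta^{|w_i|}\dist(a_{j(i)},\Lambda\setminus\{a_{j(i)}\}).
\]
We can choose $j(i)$ so that the right-hand side tends to $0$, which again contradicts Lemma \ref{lem:hidden}.
\end{proof}

\subsection{Counting the surrounding cylinders}
Compactness turns Lemma \ref{lem:singular} into two uniform statements.

\begin{lemma}\label{lem:halving}
There are integers $n_0,\ell_0\ge1$ and a number $r_0\in(0,1]$ such that the following hold for every $a\in\Lambda$.
\begin{enumerate}
\item If $n(a)\ge n_0$, then $n(a\cdot w)\le n(a)/2$ for some word $w$ with $|w|\le\ell_0$.
\item If $\#(\Lambda\cap B(a,r_0))\ge2$, then $n(a)\ge n_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:n} and the doubling property, the measures $\nu^a/n(a)$ with $a\in\Lambda$ are uniformly bounded on each compact set. Every sequence of them therefore has a weakly convergent subsequence.

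Suppose that (1) fails for all $n_0$ and $\ell_0$. Then there are $a_j\in\Lambda$ with $n(a_j)\to\infty$ such that $n(a_j\cdot w)>n(a_j)/2$ whenever $|w|\le j$. We may assume that $\nu^{a_j}/n(a_j)\to\rho$. By \eqref{eq:S} and \eqref{eq:n}, we have $S_w\rho([-3,3])\ge1/2$ for every word $w$. Thus
\[
 \rho(B(y,4\lambda^k))\ge N^{-k}/2\quad\text{for all }y\in K\text{ and }k\ge0.
\]
Together with Lemma \ref{lem:density}, this gives $\limsup_{r\to0}\rho(B(y,r))/\mu(B(y,r))>0$ for $\mu$-almost every $y$. Hence $\rho$ is not singular to $\mu$, contrary to Lemma \ref{lem:singular}.

Now fix $n_0$ and $\ell_0$ satisfying (1). If (2) fails for all $r_0$, then there are $a_j\in\Lambda$ with $n(a_j)<n_0$ and $\dist(a_j,\Lambda\setminus\{a_j\})\to0$. A subsequence of $\nu^{a_j}$ converges to a measure $\rho\ge\mu$, again contrary to Lemma \ref{lem:singular}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:repulsion}]
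If $|a-b|\le2$, then $n(b)\le\nu(B(a,5))\le C_0^3n(a)$ by \eqref{eq:n}. This is (R1).

Let $p=\#(\Lambda\cap B(a,r))\ge2$. For $r>r_0$, property (R2) follows from $p\le n(a)$. For $r\le r_0$, let $i\ge0$ be the largest integer with $\beta^{i\ell_0}r\le r_0$. The map $b\mapsto b\cdot w$ multiplies distances by $\beta^{|w|}$, so $B(a\cdot w,r_0)$ contains at least $p$ points of $\Lambda$ whenever $|w|\le i\ell_0$. By Lemma \ref{lem:halving}(2), all these words satisfy $n(a\cdot w)\ge n_0$. We can therefore apply Lemma \ref{lem:halving}(1) $i$ times in succession. This produces a word $w$ with $|w|\le i\ell_0$ and
\[
 p\le n(a\cdot w)\le2^{-i}n(a).
\]
Thus (R2) holds with $\alpha=\min\{1,\log2/(\ell_0\log\beta)\}$.
\end{proof}

\section{An entropy criterion for the open set condition}\label{sec:entropy}

Property (R2) allows cylinders to come arbitrarily close to each other, as long as they lie among many others. We now show that this cannot happen. The result uses neither the doubling property nor the packing measure.

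\begin{thm}\label{thm:criterion}
If an IFS satisfying \eqref{eq:standing} has properties \textnormal{(R1)} and \textnormal{(R2)}, then it satisfies the open set condition.
\end{thm}

Here is the idea. A large group of neighbouring words contains a tight cluster. Changing a letter which several words of the cluster have in common does not change their differences. By (R2), the modified words must again lie in a large group. Thus each large group generates many others, and repeating this produces more words than exist. The invariance of differences under such changes is elementary, and is used for instance in \cite[Section 2]{SX}. The work lies in showing that the modified words are really new.

For the rest of the section, assume (R1) and (R2).

\subsection{Growth and decay of multiplicities}
Let $v,w\in D^k$ be distinct with $r=|[v]-[w]|\le1$. By (R2) and \eqref{eq:finite}, we have $2\le Cr^\alpha n([w])=O(r^\alpha N^k)$. Hence the IFS is exponentially separated, and Theorem \ref{thm:shmerkin} applies. Put
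\[
 M(k)=\max_{x\in\R}\#\{w\in D^k:|[w]-x|\le2\}.
\]
This is non-decreasing in $k$. Since $M(k)\le N^k\sup_x\mu(B(x,3\lambda^k))$, Theorem \ref{thm:shmerkin}(1) gives
\begin{equation}\label{eq:subexp}
 \log M(k)=o(k).
\end{equation}
For $a,b\in\Lambda$ and $v,w\in D^k$, the bound $|[v]-[w]|\le\beta^k-1$ shows that
\begin{equation}\label{eq:ancestor}
 |b\cdot v-a\cdot w|\le2\quad\Longrightarrow\quad|b-a|\le2 .
\end{equation}
Consequently
\begin{equation}\label{eq:growth}
 n(a\cdot w)\le n(a)M(|w|).
\end{equation}
So multiplicities grow slowly. The next lemma says that they rarely stay large.

\begin{lemma}\label{lem:rare}
There are $n_1\ge1$ and $\kappa>0$ such that, for all $a\in\Lambda$ and $T\ge1$,
\[
 \#\{u\in D^T:n(a\cdot u)\ge n_1M(T)\}\le2n(a)N^Te^{-2\kappa T}.
\]
\end{lemma}
\begin{proof}
We first find $\ell$ and $n_1$ such that
\begin{equation}\label{eq:mean}
 \sum_{w\in D^\ell}n(a\cdot w)\le\tfrac12N^\ell n(a)\quad\text{whenever }n(a)\ge n_1 .
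\end{equation}
Let $\ell$ be large, choose $m$ with $3\lambda^\ell\le2^{-m}<6\lambda^\ell$, and put $n_1=2^m$. Let $\tau$ be the uniform probability measure on $(\Lambda-a)\cap[-2,2]$. If $I\in\mathcal D_m$ contains at least two atoms of $\tau$, then $\tau(I)\le C^22^{-\alpha m}$ by (R2) and (R1). Otherwise $\tau(I)\le1/n(a)\le2^{-m}$. For large $\ell$, Theorem \ref{thm:shmerkin}(2) thus applies with $\eta=\alpha/2$.

Let $t,Y,Y'$ be independent random variables with laws $\tau,\mu,\mu$. By \eqref{eq:ancestor}, the sum in \eqref{eq:mean} counts the triples $(b,v,w)$ with $b\in\Lambda\cap B(a,2)$, $v,w\in D^\ell$ and $|b\cdot v-a\cdot w|\le2$. Hence it is at most $n(a)N^{2\ell}\,\PP(|t+Y'-Y|\le3\lambda^\ell)$. By the Cauchy--Schwarz inequality,
\begin{align*}
 \PP(|t+Y'-Y|\le3\lambda^\ell)&\le3\Big(\sum_{I\in\mathcal D_m}(\tau*\mu)(I)^2\Big)^{1/2}\Big(\sum_{I\in\mathcal D_m}\mu(I)^2\Big)^{1/2}\\
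 &\le3\cdot2^{-\varepsilon m/2}\max_{I\in\mathcal D_m}\mu(I).
\end{align*}
By Theorem \ref{thm:shmerkin}(1), this is at most $N^{-\ell}/2$ when $\ell$ is large. This proves \eqref{eq:mean}.

Now let $a\in\Lambda$ be arbitrary. Let $U_k$ consist of the words of length $k\ell$ all of whose prefixes $u'$, including the empty word and the word itself, satisfy $n(a\cdot u')\ge n_1$. By \eqref{eq:mean} and induction,
\[
 \#U_k\le\sum_{u\in U_k}n(a\cdot u)\le(N^\ell/2)^kn(a).
\]
If $u\in D^T$ and $n(a\cdot u)\ge n_1M(T)$, then \eqref{eq:growth} shows that $u$ has a prefix in $U_{\lfloor T/\ell\rfloor}$. The claim follows with $2\kappa=(\log2)/\ell$.
\end{proof}

\subsection{Resampling common letters}
We write $H$ for Shannon entropy. For an event $E$, the entropy $H(X\mid Y,E)$ is computed under $\PP(\,\cdot\mid E)$. For a word $v$, let $v_{<k}=v_1\cdots v_{k-1}$.

Given random words $v^1,\dots,v^L\in D^T$, let $E_k^L$ be the event that $v_k^1=\dots=v_k^L$, and define
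\begin{equation}\label{eq:Delta}
 \Delta_L=\sum_{k=1}^T\Delta_{k,L},\qquad \Delta_{k,L}=\PP(E_k^L)\big(\log N-H(v_k^1\mid v_{<k}^1,E_k^L)\big)\ge0.
\end{equation}
We will see that replacing the common letters by independent uniform ones increases the entropy by at least $\Delta_L$. The letters on which two words agree may be uniformly distributed even if the words are not. The next lemma shows that this cannot happen for tuples of all small sizes at once.

\begin{lemma}\label{lem:info}
For every $\kappa>0$ there are $J\ge2$ and $\gamma>0$, depending only on $\kappa$ and $N$, with the following property. Let $v^1,\dots,v^J\in D^T$ be random words which are independent and identically distributed conditionally on a finite random variable $u$. If $H(v^1)\le(\log N-\kappa)T$, then $\Delta_L\ge2\gamma T$ for some $L\in\{2,\dots,J\}$.
\end{lemma}
\begin{proof}
For each $k$, define a seminorm on real random variables by
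\[
 \|Z\|_k=\sum_{w\in D^{k-1}}\sum_{d\in D}\Big|\EE\Big[Z\,\one_{\{v^1_{<k}=w\}}\big(\one_{\{v^1_k=d\}}-N^{-1}\big)\Big]\Big| .
\]
Let $p_{E,w}$ be the law of $v_k^1$ given $E$ and $v^1_{<k}=w$, and let $p_0$ be the uniform law on $D$. Then
\[
 \|\one_E\|_k=\sum_w\PP(E,\,v^1_{<k}=w)\,|p_{E,w}-p_0|_1\le2\PP(E),
\]
where $|\cdot|_1$ is the $\ell^1$ norm. Every law $p$ on $D$ satisfies
\[
 \tfrac12|p-p_0|_1^2\le\log N-H(p)\le N|p-p_0|_1 .
\]
The first bound is Pinsker's inequality, and the second follows from $\log N-H(p)\le N\sum_d(p(d)-N^{-1})^2$. Using the Cauchy--Schwarz inequality for the first bound, we get
\begin{equation}\label{eq:pinsker}
 \|\one_{E_k^L}\|_k\le\sqrt{2\Delta_{k,L}},\qquad \log N-H(v_k^1\mid v^1_{<k})\le N\|1\|_k .
\end{equation}

Let $G_k$ be the event that $v_k^i\ne v_k^1$ for all $2\le i\le J$. If $p$ denotes the conditional law of $v_k^1$ given $u$, then
\[
 \PP(G_k)=\EE\sum_{d\in D}p(d)(1-p(d))^{J-1}\le N/J .
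\]
By inclusion and exclusion,
\[
 1=\one_{G_k}+\sum_{\emptyset\ne S\subset\{2,\dots,J\}}(-1)^{\#S+1}\one_{\{v_k^i=v_k^1\text{ for all }i\in S\}} .
\]
By symmetry, the indicator corresponding to $S$ has the same seminorm as the indicator of $E_k^{\#S+1}$. We take seminorms, sum over $k$, and use \eqref{eq:pinsker} and the Cauchy--Schwarz inequality to obtain
\[
 \kappa T\le T\log N-H(v^1)\le N\sum_{k=1}^T\|1\|_k\le\frac{2N^2T}{J}+N2^J\max_{2\le L\le J}\sqrt{2T\Delta_L}.
\]
The claim follows with $J=\lceil4N^2/\kappa\rceil+1$ and $\gamma=\kappa^2/(16N^24^J)$.
\end{proof}

Fix $\kappa$ from Lemma \ref{lem:rare} and the corresponding $J$ and $\gamma$. Below, $(q,T)$ runs through a sequence of pairs, with $q$ real and $T$ an integer, such that
\begin{equation}\label{eq:regime}
 q\to\infty,\qquad q=o(T),\qquad\log M(T)=o(q).
\end{equation}
All asymptotic notation refers to this sequence. For $a\in\Lambda$ and $c>0$, put
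\[
 W(a,c)=\{u\in D^T:n(a\cdot u)\ge e^{cq}\}.
\]
It is essential that the gain $\gamma$ in the next statement does not depend on $c$.

\begin{prop}\label{prop:increment}
Fix $c>0$. Suppose that the points $a=a(q)\in\Lambda$ satisfy $\log n(a)=O(q)$ and $W(a,c)\ne\emptyset$. Then for all large $q$ there is $b\in\Lambda\cap B(a,2)$ such that
\[
 \#W(b,\alpha c/3)\ge e^{\gamma T}\,\#W(a,c).
\]
\end{prop}
\begin{proof}
Write $W=W(a,c)$ and $A=\Lambda\cap B(a,2)$, and let $W'$ be a largest one of the sets $W(b,\alpha c/3)$ with $b\in A$. By (R1), \eqref{eq:growth} and \eqref{eq:regime},
\begin{equation}\label{eq:small}
 \#A\le e^{o(T)},\qquad\max_{b\in A,\ v\in D^T}n(b\cdot v)\le e^{o(T)}.
\end{equation}

\emph{Step 1: a random tuple.} For each $u\in W$, the pigeonhole principle gives a set $\Gamma(u)\subset\Lambda\cap B(a\cdot u,2)$ with
\[
 \diam\Gamma(u)\le e^{-cq/2},\qquad\#\Gamma(u)\ge e^{cq/2}/5 .
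\]
Choose $u$ uniformly from $W$. Given $u$, choose $x^1,\dots,x^J$ independently and uniformly from $\Gamma(u)$. Write $x^i=b^i\cdot v^i$ with $v^i\in D^T$. By \eqref{eq:ancestor}, we have $b^i\in A$.

For large $q$ we have $e^{cq}\ge n_1M(T)$, so Lemma \ref{lem:rare} and \eqref{eq:small} give
\[
 H(v^1)\le H(u)+H(x^1\mid u)\le\log\#W+o(T)\le(\log N-\kappa)T .
\]
By Lemma \ref{lem:info}, there is $L\in\{2,\dots,J\}$ with $\Delta_L\ge2\gamma T$. Put $X=(x^1,\dots,x^L)$. Since $|a\cdot u-x^1|\le2$, there are at most $M(T)$ possibilities for $u$ once $x^1$ is known. Thus
\begin{equation}\label{eq:lower}
 H(X)\ge H(x^1)\ge H(u)-H(u\mid x^1)\ge\log\#W-o(T).
\end{equation}

\emph{Step 2: resampling.} At each position $k$ where $v_k^1=\dots=v_k^L$, replace the common letter in all $L$ words by one new letter, chosen uniformly from $D$ and independently of everything else. Call the resulting words $\tilde v^i$, and put $\tilde x^i=b^i\cdot\tilde v^i$ and $\widetilde X=(\tilde x^1,\dots,\tilde x^L)$. Then
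\begin{equation}\label{eq:diff}
 \tilde x^i\in\Lambda,\qquad\tilde x^i-\tilde x^1=x^i-x^1\qquad(1\le i\le L).
\end{equation}

Let $Y$ record the points $b^1,\dots,b^L$, the set of positions where all $L$ words agree, and the letters of all $L$ words at the remaining positions. As the representation $b\cdot v$ is unique, $Y$ is a function of $X$, and it is also a function of $\widetilde X$. Hence
\[
 H(\widetilde X)=H(Y)+\sum_{k=1}^T\PP(E_k^L)\log N .
\]
On the other hand, $X$ is determined by $Y$ and $v^1$. The variable $Y$ determines whether $E_k^L$ occurs, and it determines $v_k^1$ when $E_k^L$ does not occur. Therefore
\[
 H(X)=H(Y)+\sum_{k=1}^TH(v_k^1\mid Y,v_{<k}^1)\le H(Y)+\sum_{k=1}^T\PP(E_k^L)H(v_k^1\mid v_{<k}^1,E_k^L).
\]
Comparing with \eqref{eq:Delta}, we obtain
\begin{equation}\label{eq:gain}
 H(\widetilde X)\ge H(X)+\Delta_L\ge H(X)+2\gamma T .
\end{equation}

\emph{Step 3: counting the new tuples.} The event $x^1\ne x^2$ has probability $1-o(1)$. On this event, \eqref{eq:diff} shows that $\tilde x^1$ and $\tilde x^2$ are distinct points of $\Lambda$ at distance at most $e^{-cq/2}$. For large $q$, property (R2) then gives $n(\tilde x^1)\ge e^{\alpha cq/3}$, that is, $\tilde v^1\in W(b^1,\alpha c/3)$. Conditioning on $b^1$ and on whether the event occurs, we get
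\[
 H(\tilde x^1)\le\log\#A+\log2+\log\#W'+o(1)\,T\log N=\log\#W'+o(T).
\]
By \eqref{eq:diff}, each $\tilde x^i$ lies in $\Lambda\cap B(\tilde x^1,2)$, which has at most $e^{o(T)}$ elements by \eqref{eq:small}. As $L\le J$, it follows that $H(\widetilde X)\le\log\#W'+o(T)$. Together with \eqref{eq:lower} and \eqref{eq:gain}, this yields
\[
 \log\#W'\ge\log\#W+2\gamma T-o(T).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
We claim that $n$ is bounded on $\Lambda$. Suppose not. Since $\Lambda\subset[0,\infty)$ is locally finite, there is a sequence of points $a_*\in\Lambda$ with $n(a_*)\to\infty$ such that $n(a)\le n(a_*)$ for all $a\in\Lambda\cap[0,a_*]$. Put $q=\log n(a_*)$. By \eqref{eq:subexp}, we can choose integers $T=T(q)$ with $T/q\to\infty$ so slowly that \eqref{eq:regime} holds.

Write $a_*=a_0\cdot u$ with $u\in D^T$. Then $a_0\le a_*$, so $n(a_0)\le e^q$, and $u\in W(a_0,1)$. Fix an integer $p>(\log N)/\gamma$. We apply Proposition \ref{prop:increment} $p$ times, using (R1) at each step. For large $q$, this gives points $a_1,\dots,a_p\in\Lambda$ with
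\[
 n(a_i)\le C^ie^q,\qquad\#W\big(a_i,(\alpha/3)^i\big)\ge e^{i\gamma T}.
\]
For $i=p$ we have found more than $N^T$ words of length $T$, which is absurd.

Thus $n$ is bounded. If $x\in\varphi_w(K)$ and $|w|=k$, then every $v\in D^k$ for which $\varphi_v(K)$ meets $B(x,\lambda^k)$ satisfies $|[v]-[w]|\le2$. Hence $\mu(B(x,\lambda^k))\le N^{-k}\sup n=\lambda^{ks}\sup n$. The mass distribution principle gives $\mathcal H^s(K)>0$, and the OSC follows from \cite{Sc}.
\end{proof}

\section{The dichotomy and projections}\label{sec:proof}

We now drop the assumptions \eqref{eq:standing} and prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under the OSC, $\mu(B(x,r))$ is comparable to $r^s$ for $x\in K$ and $0<r\le1$. So $\mu$ is doubling, and $\dima(\mu,x)=\dima\mu=s$ for all $x\in K$. Thus (1) implies (2), and (2) trivially implies (3).

Assume (3), and let $\rho$ be a doubling measure which is not singular to $\mu$. For all $x$ in a set of positive $\mu$-measure, the ratio $\rho(B(x,r))/\mu(B(x,r))$ has a positive and finite limit as $r\to0$. At such a point, $\mu$ satisfies the doubling inequality for small radii, and hence for all radii, as $\mu$ is finite. This gives (4).

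Assume (4). Passing to the second iterate of the IFS changes none of $K$, $\mu$ and $s$. By \cite{Sc}, it does not affect the OSC either, so we may assume that $\lambda>0$. Since $\mathcal P^s(K)>0$, the upper box dimension of $K$ is at least $s$. Hence $s\le1$, and there are no exact overlaps, since an exact overlap would make this dimension smaller than $s$. If $s=1$, then $K$ has positive Lebesgue measure and the OSC holds by \cite{Sc}. If $s<1$, then \eqref{eq:standing} holds. In this case $\nu$ is doubling by Proposition \ref{prop:point}, properties (R1) and (R2) hold by Proposition \ref{prop:repulsion}, and Theorem \ref{thm:criterion} gives (1).

Finally, if the OSC fails, then so does (4), and $\dima\mu\ge\dima(\mu,x)=\infty$ for $\mu$-almost every $x$.
\end{proof}

The estimate of the exceptional set in Corollary \ref{cor:proj} is a standard application of Kaufman's method, in the spirit of \cite{PSS}. We include the short argument.

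\begin{proof}[Proof of Corollary \ref{cor:proj}]
For a unit vector $e$, let $\mu_e$ be the image of $\widetilde\mu$ under $z\mapsto\langle z,e\rangle$. It is the natural measure of a homogeneous IFS on $\R$ with similarity dimension $s$. Let $\mathcal E$ be the Borel set of those $e$ for which the lower $s$-density of $\mu_e$ is infinite $\mu_e$-almost everywhere. By Lemma \ref{lem:density}, Theorem \ref{thm:main} applies for all $e\notin\mathcal E$.

Suppose that $\dim_{\mathrm H}\mathcal E>t>s$. By Frostman's lemma, there is a probability measure $\omega$ on $\mathcal E$ with $\omega(B(e,r))=O(r^t)$. Then
\[
 \omega\{e:|\langle z,e\rangle|\le r\}=O\big(\min\{1,r/|z|\}^t\big).
\]
Since $\widetilde\mu(B(z,r))=O(r^s)$ and $t>s$, summing over dyadic annuli gives
\[
 \iint\mu_e(B(x,r))\,d\mu_e(x)\,d\omega(e)\le C\iint\min\Big\{1,\frac r{|z-z'|}\Big\}^t\,d\widetilde\mu(z)\,d\widetilde\mu(z')=O(r^s).
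\]
By Fatou's lemma, for $\omega$-almost every $e$ the lower $s$-density of $\mu_e$ is finite $\mu_e$-almost everywhere. This contradicts $\omega(\mathcal E)=1$.
\end{proof}

\section{Discussion}\label{sec:disc}

Theorem \ref{thm:main} has three restrictions which we have not been able to remove. The first is the positivity of the packing measure, which is used in Lemmas \ref{lem:edge} and \ref{lem:halving}. Suppose that $s<1$ and there are no exact overlaps. Then $\dim_{\mathrm H}K=s$ by the recent solution of the exact overlaps conjecture \cite{KK,OAI}, but an example of Orponen \cite{Or} shows that $\mathcal P^s(K)$ can still vanish. The same case is left open in \cite{SX} for the question of whether the overlaps have zero natural measure.

\begin{quest}
Does the conclusion of Theorem \ref{thm:main} hold for every homogeneous IFS with $s<1$ and no exact overlaps?
\end{quest}

The other two restrictions are the equal weights, which let us compare masses by counting cylinders, and the common contraction ratio, on which \eqref{eq:diff} depends. A positive answer to the following question would remove them from the global statement.

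\begin{quest}
Suppose that a self-similar set $K\subset\R$ with $0<\dim_{\mathrm H}K<1$ carries a doubling self-similar measure with positive weights. Must the IFS satisfy the weak separation condition?
\end{quest}

\end{document}
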